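# Sharp coupling thresholds and positive normalized solutions for Sobolev critical Schrödinger systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Sobolev critical system of Bartsch, Li and Zou with two prescribed masses and coupling $\nu|u|^\alpha|v|^\beta$. In dimension three, for mass critical or supercritical coupling, the threshold for the existence of ground states vanishes if and only if $|\alpha-\beta|>2$. This disproves their conjecture. We show that positive solutions nevertheless exist below the threshold. In particular, for mass supercritical coupling in dimensions three and four, there is a positive solution for all masses and all $\nu>0$. We also treat the open mass critical case, obtain second solutions, and prove a nonexistence result in dimensions $N\ge5$.

## 1. Introduction and results

Let $N\ge3$, $q=2N/(N-2)$, $a,b,\nu>0$, $\alpha,\beta>1$ and $p=\alpha+\beta<q$. We seek $w=(u,v)\in H=H^1(\mathbb R^N)^2$ and $\lambda_1,\lambda_2\in\mathbb R$ such that
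$$
\begin{cases}-\Delta u+\lambda_1u=|u|^{q-2}u+\nu\alpha|u|^{\alpha-2}u|v|^\beta,\\
-\Delta v+\lambda_2v=|v|^{q-2}v+\nu\beta|u|^\alpha|v|^{\beta-2}v,\\
\|u\|_2=a,\quad\|v\|_2=b.\end{cases}\tag{1}
$$
Put $\gamma=N(p-2)/2\in(0,p)$. The mass critical exponent $p=2+4/N$ corresponds to $\gamma=2$. Set
$$
A(w)=\|\nabla u\|_2^2+\|\nabla v\|_2^2,\qquad B(w)=\|u\|_q^q+\|v\|_q^q,\qquad C(w)=\int|u|^\alpha|v|^\beta,
$$
$$
I_\nu=\tfrac12A-\tfrac1qB-\nu C,\qquad P_\nu=A-B-\nu\gamma C.
$$
Let $T=\{w\in H:\|u\|_2=a,\ \|v\|_2=b\}$. Solutions satisfy the Pohozaev identity $P_\nu=0$. As in [BLZ], a *ground state* is a solution of (1) with energy
$$
m_\nu=\inf\{I_\nu(w):w\in T,\ P_\nu(w)=0\}.
$$
A *positive solution* will always mean a radial solution of (1) with $u,v>0$ and $\lambda_1,\lambda_2>0$. We write $S$ for the best Sobolev constant and $c_*=S^{N/2}/N$.

### Previous results

For $N=3,4$, Bartsch, Li and Zou [BLZ, Theorem 1.2] proved the following. (Numbering refers to the arXiv version.)

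* If $\gamma<2$, or if $\gamma=2$ and $N=4$, a ground state exists for $\nu<\nu_0$. Here $\nu_0$ is an explicit multiple of $(a^2+b^2)^{-(p-\gamma)/2}$.
* If $\gamma>2$, there is $\nu_1\ge0$ such that a ground state exists for $\nu>\nu_1$ and does not exist for $\nu<\nu_1$. Moreover $\nu_1=0$ if $N=4$ or $|\alpha-\beta|>2$, and $\nu_1>0$ if $N=3$ and $\alpha,\beta\ge2$.

In [BLZ, Remark 1.3] they conjectured that $\nu_1=0$ whenever $\min\{\alpha,\beta\}<2$. They also left open the case $N=3$, $\gamma=2$, and the existence of a second solution. Zhang, Zhong and Zhou [ZZZ] found a second solution for $\gamma<2$ and small $\nu$.

Rai and Goel [RG] recently extended [BLZ] to weighted systems, where they too prove positivity of the threshold only when both exponents are at least $2$. A positive threshold for a weighted scalar equation is obtained by blow-up analysis in [GR]. The papers [LLZ, GHSZ] treat a different system, with critical coupling term. To my knowledge, the conjecture and the case $N=3$, $\gamma=2$ have remained open, and no existence result for general masses was known for $\nu<\nu_1$.

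### New results

Define
$$
\nu^*=\inf_{w\in T,\ C(w)>0}\ \sup_{s>0}\frac{s^2A(w)-s^qB(w)}{\gamma s^\gamma C(w)}.\tag{2}
$$
Thus $\nu^*=\infty$ if $\gamma>2$, and $\nu^*=\inf_TA/(2C)$ if $\gamma=2$.

**Theorem 1 (ground states).** *Let $N\in\{3,4\}$ and $2+4/N\le p<q$. There is $\nu_1\in[0,\nu^*)$ with the following properties.*

*(a) A positive ground state exists for $\nu_1<\nu<\nu^*$. No ground state exists for $0<\nu<\nu_1$ or for $\nu\ge\nu^*$.*

*(b) $\nu_1>0$ if and only if $N=3$ and $|\alpha-\beta|\le2$.*

*(c) If $N=3$, $p>10/3$ and $|\alpha-\beta|<2$, a positive ground state exists also at $\nu=\nu_1$.*

Part (b) disproves the conjecture; $\alpha=\beta=9/5$ is a counterexample. Part (a) includes the case $N=3$, $p=10/3$. Part (c) corrects the assertion in [BLZ, Theorem 1.2(c), Lemma 2.9(d)] that there is no ground state at $\nu=\nu_1$.

**Theorem 2 (positive solutions).** *Let $N\in\{3,4\}$. Problem (1) has a positive solution for every $\nu\in(0,\nu^*)$. In particular, if $p>2+4/N$, it has one for all $a,b,\nu>0$. More precisely, let $0<\nu<\nu^*$.*

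*(a) If $\gamma\ge2$ and there is no positive ground state, there is a positive solution with $c_*<I_\nu<2c_*$.*

*(b) Suppose that $\gamma<2$, or that the hypotheses of Theorem 1(c) hold and $\nu\ge\nu_1$. Then there are a positive ground state and a second positive solution with $m_\nu<I_\nu<m_\nu+c_*$.*

For $\gamma\le2$, inserting the Sobolev inequality and the vector Gagliardo–Nirenberg inequality of [BLZ] into (2) gives $\nu^*\ge\nu_0$. By (3) below, also $\nu^*\ge k(a^\alpha b^\beta)^{-(p-\gamma)/p}$ with $k>0$ independent of $a,b$. Hence $\nu^*/\nu_0\to\infty$ as $a/b\to0$ or $\infty$.

**Theorem 3.** *If $N\ge5$ and $2+4/N\le p<q$, there is no ground state for small $\nu>0$.*

Two questions are not settled here. The first is whether a ground state exists at the single value $\nu=\nu_1$ when $N=3$ and either $p=10/3$ or $|\alpha-\beta|=2$. The second is what happens for $\nu\ge\nu^*$, beyond the statement in Theorem 1(a).

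### Method

There are two main new ingredients. Proposition 7 bounds the coupling term by a power of the Sobolev deficit. Theorem 2(a) comes from a mountain pass between a bubble in the first component and a bubble in the second. This is an analogue "at infinity" of the mountain pass between semitrivial solutions in [AC].

The fibering framework follows [Je, So, BS], and (2) is a nonlinear Rayleigh quotient in the sense of [Il]. The argument for the sign of the multipliers is from [Ik]. Lemma 8 adapts the idea of adding a bubble to a solution [Ta, JL, WW, ZZZ]. The proof that $\nu_1=0$ in the stated cases follows [BLZ].

The letters $K,k$ denote positive constants that may change from line to line. We often omit the index $\nu$.

## 2. Variational framework

Let $D=\{w\in H\setminus\{0\}:\|u\|_2\le a,\ \|v\|_2\le b\}$. Let $T_{\rm rad}$ be the set of radial pairs in $T$, and $T^+$ the set of nonnegative pairs in $T_{\rm rad}$. The Sobolev and Hölder inequalities give, on $D$,
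$$
SB^{2/q}\le A,\qquad C\le(a^\alpha b^\beta)^{1-\gamma/p}B^{\gamma/q}\le KA^{\gamma/2}.\tag{3}
$$

Define the *deficit*
$$\delta(w)=1-\frac{SB(w)^{2/q}}{A(w)}\in[0,1).$$
If $\|u\|_q\ge\|v\|_q$, concavity gives $B^{2/q}\le\|u\|_q^2+\frac2q\|v\|_q^2$. In that case
$$
A(w)\delta(w)\ge\big(\|\nabla u\|_2^2-S\|u\|_q^2\big)+\tfrac2N\|\nabla v\|_2^2.\tag{4}
$$
The symmetric inequality holds in the other case. In particular $\delta>0$ on $T$.

The dilation $s\star w=s^{N/2}w(s\,\cdot)$ preserves the masses and $\delta$. Put
$$
\phi_w(s)=I(s\star w)=\frac{s^2}2A(w)-\frac{s^q}qB(w)-\nu s^\gamma C(w).
$$

### Filling up the masses

Fix a radial $\psi\in C_c^\infty$ with $\psi\ge0$ and $\|\psi\|_2=1$, and let $\psi_\sigma=\sigma\star\psi$. For $w\in D$ set $F_\sigma w=(u+t_1\psi_\sigma,v+t_2\psi_\sigma)$, where
$$
t_1=-\langle u,\psi_\sigma\rangle_{L^2}+\big(\langle u,\psi_\sigma\rangle_{L^2}^2+a^2-\|u\|_2^2\big)^{1/2}\in[0,2a]
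$$
and $t_2$ is defined likewise from $v,b$.

The map $F_\sigma:D\to T$ is continuous and sends nonnegative radial pairs into $T^+$. As $\sigma\to0$, we have $\|\nabla\psi_\sigma\|_2+\|\psi_\sigma\|_p\to0$. Hence
$$
(A,B,C)(F_\sigma w)\to(A,B,C)(w)\quad\text{uniformly on bounded subsets of }D.\tag{5}
$$

### The reduced functionals

From now on $0<\nu<\nu^*$, unless stated otherwise. For $\gamma\le2$, the supremum in (2) is a constant multiple of a product of powers of $A,B,C$. So by (5) we may replace $T$ by $D$ in (2). Consequently, for every $w\in D$, the derivative $\phi_w'$ is positive somewhere.

* If $\gamma\ge2$, then $\phi_w'(s)/s$ has negative derivative. Thus $\phi_w$ has a unique critical point $s(w)$, a nondegenerate global maximum.
* If $\gamma<2$, then $s^{1-\gamma}\phi_w'(s)$ has exactly one critical point, a maximum. Thus $\phi_w$ has a unique local maximum point $s(w)$. If $C(w)>0$, it has exactly one further critical point $s_0(w)<s(w)$, a local minimum with negative value. Both are nondegenerate.

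Define
$$
J(w)=\phi_w(s(w)),\qquad J_0(w)=\min_{0\le s\le s(w)}\phi_w(s)\quad(\text{the latter for }\gamma<2).
$$
We write $J_\nu$ for $J$ when $\nu>0$ varies. Both functionals are continuous and dilation invariant. We have $m_\nu=\inf_TJ$ if $\gamma\ge2$, and $m_\nu=\inf_TJ_0<0$ if $\gamma<2$. By (5), $\inf_TJ=\inf_DJ$.

Let $G$ denote $J$, or $J_0$ on $\{C>0\}$, and let $s$ be the corresponding critical point. By the implicit function theorem, $G$ is a smooth function of $(A,B,C,\nu)$, with partial derivatives $s^2/2$, $-s^q/q$, $-\nu s^\gamma$, $-s^\gamma C$. Therefore
$$
G'(w)h=I'(s\star w)(s\star h).\tag{6}
$$

Schwarz rearrangement preserves $B$, does not increase $A$, and does not decrease $C$. Along the segment joining the two triples $(A,B,C)$, the derivative $\phi'$ remains positive somewhere. So rearrangement does not increase $J$ or $J_0$.

We shall use the following bounds on $D$, for some $\kappa>0$:
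$$
s(w)^2A(w)\ge\kappa,\qquad s(w)^{q-2}\le\frac{A(w)}{B(w)},\qquad J(w)\le c_*(1-\delta(w))^{-N/2}-\nu s(w)^\gamma C(w).\tag{7}
$$
To prove the first, note that at $s(w)\star w$ we have:

* $A\le KA^{q/2}+KA^{\gamma/2}$ if $\gamma>2$;
* $(1-\nu/\nu^*)A\le B\le KA^{q/2}$ if $\gamma=2$;
* $(2-\gamma)A<(q-\gamma)B\le KA^{q/2}$ if $\gamma<2$, because $\phi''(1)<0$.

The second follows from $\phi_w'(s(w))=0$. The third follows by maximizing $s^2A/2-s^qB/q$, and it is an equality if $C(w)=0$.

Finally, on $T$,
$$
I-\tfrac1\gamma P\ge\big(\tfrac12-\tfrac1\gamma\big)A,\qquad I-\tfrac1qP=\tfrac1NA-\nu\big(1-\tfrac\gamma q\big)C.\tag{8}
$$
Use the first relation if $\gamma>2$. Use the second, with (3) or with $2\nu^*C\le A$, if $\gamma\le2$. It follows that $m_\nu>-\infty$, and that subsets of $T$ on which $I$ and $P$ are bounded are bounded in $H$. These bounds and $\kappa$ are uniform for $\nu\le\bar\nu<\nu^*$.

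### Palais–Smale sequences

By a *PS sequence at level $c$* we mean a sequence $w_n\in T^+$ with
$$
I(w_n)\to c,\qquad P(w_n)\to0,\qquad (I|_T)'(w_n)\to0,\qquad\liminf A(w_n)>0.
$$

**Lemma 4.** *(i) Let $G=J$, or let $\gamma<2$ and $G=J_0$. There are sequences $z_n\in T^+$ with $G(z_n)\to c:=\inf_TG$. For any such sequence, suitable dilates of $z_n$ form a PS sequence at level $c$.*

*(ii) Let $e_0,e_1\in T^+$, and let $c$ be the infimum of $\max J$ over paths in $T_{\rm rad}$ joining them. If $c>\max\{J(e_0),J(e_1)\}$, there is a PS sequence at level $c$.*

*Proof.* In (i), the sequence exists by rearrangement, and we dilate it so that $A(z_n)=1$.

In (ii), put $G=J$ and take a minimizing sequence of paths. Replace the components by their absolute values, then dilate each point so that $A=1$. These operations are continuous and preserve $J$. Dilating the endpoints does not change $c$.

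Apply Ekeland's principle in case (i), and the minimax principle [Gh, Theorem 3.2] in case (ii). We obtain $y_n\in T_{\rm rad}$ with
$$
G(y_n)\to c,\qquad(G|_{T_{\rm rad}})'(y_n)\to0,\qquad\|y_n-z_n\|_H\to0,
$$
where in (ii) $z_n\in T^+$ lies on the $n$th path. The gradient at a radial point is radial, so $(G|_T)'(y_n)\to0$.

Let $s_n$ be the critical point of $\phi_{y_n}$ that defines $G(y_n)$. By (8), $s_n^2A(y_n)$ is bounded. It is bounded away from zero by (7) if $G=J$, and because $c<0$ if $G=J_0$. Since $A(y_n)\to1$, the dilations by $s_n$ and their inverses are uniformly bounded on $H$. They map tangent spaces of $T$ onto tangent spaces.

By (6), $s_n\star y_n$ has all the required properties except possibly nonnegativity. Since $I,P,I'$ are uniformly continuous on bounded sets, $s_n\star z_n$ is a PS sequence. ∎

We use Struwe's global compactness theorem [St] for nonnegative sequences. Combined with the classification in [CGS], it reads as follows.

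> Let $\Omega$ be a ball. Suppose $z_n\ge0$, $z_n\rightharpoonup0$ in $H_0^1(\Omega)$, and $\Delta z_n+z_n^{q-1}\to0$ in $H^{-1}(\Omega)$. Then along a subsequence $\|z_n\|_q^q\to jS^{N/2}$ for an integer $j\ge0$.

Fix a radial $\chi\in C_c^\infty(\{|x|<2\})$ with $0\le\chi\le1$ and $\chi=1$ on $\{|x|\le1\}$.

**Lemma 5.** *Let $N\in\{3,4\}$ and let $(w_n)$ be a PS sequence at level $c$. Along a subsequence, $w_n\rightharpoonup w$ and one of the following holds.*

*(i) $w=0$, $c=jc_*$ for an integer $j\ge1$, and $\delta(w_n)\to1-j^{-2/N}$.*

*(ii) $w$ is a positive solution, and either $w_n\to w$ in $H$ or $c\ge I(w)+c_*$.*

*In particular, if $c<m_\nu+c_*$ and $c\notin\{c_*,2c_*,\dots\}$, a subsequence converges in $H$ to a positive solution.*

*Proof.* The sequence and its approximate multipliers are bounded. By radial compactness we may assume that $w_n\to w$ weakly in $H$, strongly in $L^p$ and almost everywhere. We may also assume that
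$$
-\Delta u_n+\lambda_1u_n=u_n^{q-1}+\nu\alpha u_n^{\alpha-1}v_n^\beta+o(1)\quad\text{in }H^{-1},\tag{9}
$$
and likewise for $v_n$ with some $\lambda_2$.

The limit $w$ is nonnegative and solves the two differential equations. Thus $P(w)=0$, and $u,v\in C^2$ by Brezis–Kato and Schauder regularity. Testing the approximate equations with $w_n$ and the limit equations with $w$ gives
$$
\lambda_1a^2+\lambda_2b^2=\nu(p-\gamma)C(w)=\lambda_1\|u\|_2^2+\lambda_2\|v\|_2^2.\tag{10}
$$
We make two observations, which apply equally to $v$.

*If $\lambda_1>0$, then $u_n\to u$ in $L^2$.* The functions $h_n=(-\Delta+\lambda_1)^{-1}(u_n-u)$ are radial and tend weakly to zero in $H^3\subset L^\infty$. Hence $h_n\to0$ in $L^p$ and in $L^q$. Testing (9) with $h_n$ gives $\int u_n(u_n-u)\to0$.

*If $u\ne0$, then $u>0$ and $\lambda_1>0$.* Positivity follows from the strong maximum principle. If $\lambda_1\le0$, then $u$ is superharmonic, so $u\ge k|x|^{2-N}$ for $|x|\ge1$. This contradicts $u\in L^2$, since $N\le4$.

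Suppose that $w\ne0$, say $u\ne0$. Then $\lambda_1>0$, and the second equality in (10) forces $v\ne0$. By the two observations, $w_n\to w$ in $L^2$ and $w$ is a positive solution. Since $P(w_n)\to0=P(w)$, the Brezis–Lieb lemma shows that, along a subsequence, $A(w_n-w)$ and $B(w_n-w)$ have a common limit $\ell$, and that $c=I(w)+\ell/N$. By (3), either $\ell=0$ or $\ell\ge S^{N/2}$. This is (ii).

Suppose that $w=0$. The first observation gives $\lambda_1,\lambda_2\le0$, and then (10) gives $\lambda_1=\lambda_2=0$. So $\Delta u_n+u_n^{q-1}\to0$ in $H^{-1}$.

By radial symmetry, $u_n$ is uniformly bounded on $\{|x|\ge1\}$, and hence tends to zero in $L^q$ there. Also $2\nabla\chi\cdot\nabla u_n+u_n\Delta\chi$ tends weakly to zero in $L^2(\{|x|<2\})$, and hence strongly in $H^{-1}$. Thus Struwe's theorem applies to $\chi u_n$, and likewise to $\chi v_n$.

We obtain $B(w_n)\to jS^{N/2}$ for an integer $j$. Since $C(w_n)\to0$ and $P(w_n)\to0$, $A(w_n)$ has the same limit, and so $j\ge1$. This is (i). ∎

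## 3. The deficit controls the coupling

In this section $N=3$. The Bianchi–Egnell inequality [BE] states that
$$
\inf_W\|\nabla(u-W)\|_2^2\le K\big(\|\nabla u\|_2^2-S\|u\|_6^2\big),
$$
where $W$ ranges over the functions $\mu(\varepsilon^2+|x-y|^2)^{-1/2}$ with $\mu\in\mathbb R$, $\varepsilon>0$, $y\in\mathbb R^3$. The nonzero functions of this form are not in $L^2$. So an almost optimal function with bounded mass must concentrate, and the next lemma quantifies this.

**Lemma 6.** *Let $r\in[2,6)\setminus\{3\}$ and $0<d\le1$. Suppose that $\|u\|_2\le M$, $\|\nabla u\|_2\le1$ and $\|\nabla u\|_2^2-S\|u\|_6^2\le d^2$. Then*
$$
\|u\|_r\le K(M,r)\,d^{\min\{3/2-3/r,\ 3/r-1/2\}}.
$$

*Proof.* After a translation, $u=W+\rho$ with $W=\mu(\varepsilon^2+|x|^2)^{-1/2}$ and $\|\rho\|_6\le Kd$. The norm $\|W\|_6$ is a fixed multiple of $|\mu|\varepsilon^{-1/2}$, so $|\mu|\varepsilon^{-1/2}\le K$.

Let $R=\max\{\varepsilon,1/d\}$ and $\Omega=\{|x|<R\}$. On $\Omega$ we have $|W|\ge|\mu|/(2R)$. Therefore
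$$
|\mu|R^{1/2}\le K\|W\|_{L^2(\Omega)}\le K(M+R\|\rho\|_6)\le KRd,
$$
that is, $|\mu|\le KR^{1/2}d$.

If $R=\varepsilon$, this gives $\|u\|_6\le Kd$. Interpolation with $L^2$ yields $\|u\|_r\le Kd^{3/2-3/r}$, and we are done.

Otherwise $R=1/d$ and $|\mu|\le Kd^{1/2}$. Then $\|W\|_{L^6(\Omega^c)}\le K|\mu|R^{-1/2}\le Kd$. Interpolation on $\Omega^c$ and Hölder's inequality on $\Omega$ give
$$
\|u\|_{L^r(\Omega^c)}\le Kd^{3/2-3/r},\qquad\|\rho\|_{L^r(\Omega)}\le KR^{3/r-1/2}d=Kd^{3/2-3/r}.
$$
It remains to estimate $W$ on $\Omega$. If $r<3$, then
$$\|W\|_{L^r(\Omega)}\le K|\mu|R^{3/r-1}\le Kd^{3/2-3/r}.$$
If $r>3$, then
$$
\|W\|_r=K|\mu|\varepsilon^{3/r-1}=K|\mu|^{6/r-1}\big(|\mu|\varepsilon^{-1/2}\big)^{2-6/r}\le Kd^{3/r-1/2}.\qquad∎
$$

**Proposition 7.** *Let $N=3$, $10/3\le p<6$, and*
$$
\theta=\min\Big\{\frac\gamma2,\ \frac32-\frac{|\alpha-\beta|}4,\ \frac98\Big\}.
$$
*Then $C(w)\le K\delta(w)^\theta A(w)^{\gamma/2}$ on $T$. Moreover, with $K_0$ independent of $\nu$,*
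$$
J_\nu(w)\ge c_*+\frac{c_*}2\delta(w)-K_0\nu\,\delta(w)^\theta\qquad(w\in T).\tag{11}
$$

Note that $\theta\ge1$ if $|\alpha-\beta|\le2$, and that $\theta>1$ under the hypotheses of Theorem 1(c).

*Proof.* By dilation and symmetry we may assume $A(w)=1$ and $\|u\|_6\ge\|v\|_6$. We assume no ordering of $\alpha,\beta$. Put $d=\delta(w)^{1/2}$. By (4), Lemma 6 applies to $u$, and $\|\nabla v\|_2\le Kd$. Hence $\|v\|_t\le Kd^{3/2-3/t}$ for $2\le t\le6$.

Choose
$$
(r,t)=\Big(\frac{6\alpha}{6-\beta},\,6\Big)\ \text{ if }3\alpha+\beta\ge6,\qquad(r,t)=\Big(2,\,\frac{2\beta}{2-\alpha}\Big)\ \text{ otherwise.}
$$
In both cases $r\in[2,6)$, $t\in(2,6]$ and $\alpha/r+\beta/t=1$. So $C(w)\le\|u\|_r^\alpha\|v\|_t^\beta$. There are three cases.

* If $r<3$, then $C(w)\le Kd^{\alpha(3/2-3/r)+\beta(3/2-3/t)}=Kd^\gamma$.
* If $r>3$, then $t=6$ and $C(w)\le Kd^{\alpha(3/r-1/2)+\beta}=Kd^{3-(\alpha-\beta)/2}$.
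* If $r=3$, then $t=6$ and $2\alpha+\beta=6$. So $p>7/2$ and $\alpha/2+\beta=\gamma>9/4$. Interpolating Lemma 6 between exponents close to $3$ gives $\|u\|_3\le K_\eta d^{1/2-\eta}$ for every $\eta>0$. Hence $C(w)\le Kd^{9/4}$.

In all cases $C(w)\le Kd^{2\theta}$.

Finally, $B(w)=S^{-3}(1-\delta)^3$, and $J=\max\phi_w$ because $\gamma\ge2$. Thus
$$
J(w)\ge\phi_w(S^{3/4})=S^{3/2}\Big(\frac12-\frac{(1-\delta)^3}6\Big)-\nu S^{3\gamma/4}C(w).
$$
Since $(1-\delta)^3\le1-\delta$, this gives (11). ∎

## 4. Two families of test functions

In this section $N\in\{3,4\}$. Let $U=(N(N-2))^{(N-2)/4}(1+|x|^2)^{-(N-2)/2}$, and put
$$
U_R=\chi(\cdot/R)\,U,\qquad\zeta=\varepsilon^{-(N-2)/2}U_R(\cdot/\varepsilon).
$$
The standard estimates [BN], as $R\to\infty$, are
$$
\|\nabla\zeta\|_2^2=S^{N/2}+O(R^{2-N}),\qquad\|\zeta\|_q^q=S^{N/2}+O(R^{-N}),\qquad\|U_R\|_1=O(R^2).
$$
Also $\|U_R\|_2^2=O(R)$ if $N=3$, and $\|U_R\|_2^2=O(\log R)$ if $N=4$.

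### Rotating a bubble between the components

Take $\varepsilon=\min\{a,b\}/\|U_R\|_2$, so that $\|\zeta\|_2=\min\{a,b\}$. Then
$$\|\zeta\|_p^p=\varepsilon^{p-\gamma}\|U_R\|_p^p\ge k\omega_R,\qquad \omega_R=\begin{cases}R^{-(6-p)/4},&N=3,\\ 1/\log R,&N=4.\end{cases}$$
For $0\le t\le\pi/2$ let $z_{R,t}=(\zeta\cos t,\zeta\sin t)\in D$. The first and third bounds in (7) give, uniformly in $t$ and in large $R$,
$$
J(z_{R,t})\le c_*\,g(t)+KR^{2-N}-k\,\omega_R\cos^\alpha t\,\sin^\beta t,\tag{12}
$$
where $g(t)=(\cos^qt+\sin^qt)^{-(N-2)/2}$.

### Adding a bubble to a solution

**Lemma 8.** *Let $w_0=(u_0,v_0)$ be a positive solution and let $\eta>0$. There is a path $(w_t)_{0\le t\le L}$ in $T^+$, starting at $w_0$, such that $\delta(w_L)<\eta$, $s(w_L)<1$, and*
$$
J(w_t)<\phi_{w_0}(s(w_t))+c_*\qquad(0\le t\le L).
$$

*Proof.* Take $R=\varepsilon^{-3/4}$, put $\tau=\varepsilon^{(N-2)/2}$, and let $\varepsilon\to0$. Then $\zeta$ is supported in $\{|x|\le2\varepsilon^{1/4}\}$, and
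$$
R^{2-N}=o(\tau),\qquad\|\zeta\|_1=O(\tau\varepsilon^{1/2}),\qquad\|\zeta\|_2^2=O(\varepsilon^{5/4})=o(\tau),\qquad\int u_0\zeta^{q-1}\ge k\tau.
$$
Since $u_0\in C^2$, both $\int u_0\zeta$ and $\int\nabla u_0\cdot\nabla\zeta=-\int\zeta\Delta u_0$ are $o(\tau)$. Set
$$
w_t=\Big(\frac{a\,(u_0+t\zeta)}{\|u_0+t\zeta\|_2},\ v_0\Big).
$$
For fixed $L$, the normalizing factor is $1+o(\tau)$ uniformly on $[0,L]$. As $q\in\{4,6\}$, we have $(x+y)^q\ge x^q+y^q+qxy^{q-1}$ for $x,y\ge0$. Hence, uniformly on $[0,L]$,
$$
\begin{aligned}
A(w_t)&=A(w_0)+t^2S^{N/2}+o(\tau),\\
B(w_t)&\ge B(w_0)+t^qS^{N/2}+kt^{q-1}\tau+o(\tau),\\
C(w_t)&\ge C(w_0)+o(\tau).
\end{aligned}
$$
By these estimates and (7), we can fix $L$ so large that $\delta(w_L)<\eta$ and $s(w_L)<1$ for all small $\varepsilon$. Again by (7), the numbers $s=s(w_t)$ lie in a compact subset of $(0,\infty)$ independent of $t$ and of small $\varepsilon$. Thus
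$$
J(w_t)\le\phi_{w_0}(s)+S^{N/2}\Big(\frac{(st)^2}2-\frac{(st)^q}q\Big)-k(st)^{q-1}\tau+o(\tau).
$$
If $st\le1/2$, the second term is at most a constant smaller than $c_*$. If $st\ge1/2$, the second term is at most $c_*$ and the third is at most $-k\tau$. In both cases the claim follows for small $\varepsilon$. ∎

## 5. Proof of Theorem 1

On $(0,\nu^*)$ the function $m_\nu=\inf_DJ_\nu$ is nonincreasing. Taking $t=0$ and $R\to\infty$ in (12) shows that $m_\nu\le c_*$.

**Large coupling.** Let $\gamma>2$ and fix $w\in T$ with $C(w)>0$. Then
$$m_\nu\le\max_s\big(s^2A(w)/2-\nu s^\gamma C(w)\big)\to0\qquad(\nu\to\infty).$$

Now let $\gamma=2$, and allow any $\nu>0$. Let $w\in T$ satisfy $A(w)=1$ and $0<2\nu C(w)<1$. Then $\phi_w$ has a maximum point, and (3) gives
$$
m_\nu\le\max\phi_w=\frac1N\Big(\frac{1-2\nu C(w)}{B(w)^{2/q}}\Big)^{N/2}\le K\Big(\frac1{2C(w)}-\nu\Big)^{N/2}.
$$
The set $T\cap\{A=1\}$ is connected, being a continuous image of $T$, and it contains pairs with disjoint supports. So $C$ takes every value in $(0,1/(2\nu^*))$ on this set. It follows that
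$$m_\nu\le K(\nu^*-\nu)_+^{N/2}.$$
On the other hand, $I=B/N>0$ on $T\cap\{P=0\}$. Hence there is no ground state for $\nu\ge\nu^*$.

In both cases $m_\nu<c_*$ for $\nu$ near $\nu^*$. Therefore
$$
\nu_1:=\inf\{\nu\in(0,\nu^*):m_\nu<c_*\}<\nu^*.
$$
Since $\nu\mapsto J_\nu(w)$ is continuous, $m_\nu=c_*$ for $0<\nu\le\nu_1$.

**(a)** If $\nu_1<\nu<\nu^*$, then $m_\nu<c_*$. Lemmas 4(i) and 5 give a positive ground state.

Let $\nu<\nu_1$ and $w\in T$. If $C(w)>0$, then $J_\nu(w)>J_{\nu_1}(w)\ge c_*$. If $C(w)=0$, then $J_\nu(w)=c_*(1-\delta(w))^{-N/2}>c_*$. So $m_\nu$ is not attained.

**(b)** Let $N=3$ and $|\alpha-\beta|\le2$. Then $\theta\ge1$, and (11) gives $m_\nu\ge c_*$ for small $\nu$. Hence $\nu_1>0$.

In the remaining cases assume $\beta\le\alpha$ by symmetry, and take $t=R^{-(N-2)/2}$ in (12). Since $g(t)=1+O(t^2)$,
$$
m_\nu\le c_*+\begin{cases}KR^{-1}-kR^{-(6-\alpha+\beta)/4},&N=3,\\ KR^{-2}-kR^{-\beta}/\log R,&N=4.\end{cases}
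$$
If $N=3$ we have $\alpha-\beta>2$, and if $N=4$ we have $\beta<2$. In either case the negative term dominates for large $R$. So $m_\nu<c_*$ for every $\nu\in(0,\nu^*)$, and $\nu_1=0$.

**(c)** Let $\nu^{(n)}\downarrow\nu_1$ with $\nu^{(n)}>\nu_1$, and let $w_n$ be corresponding positive ground states. By the uniform bounds in (7) and (8), a subsequence is a PS sequence for $I_{\nu_1}$ at some level $c\le c_*$.

In alternative (i) of Lemma 5 we would have $j=1$ and $\delta(w_n)\to0$. Since $\theta>1$, inequality (11) would then give $m_{\nu^{(n)}}=J_{\nu^{(n)}}(w_n)\ge c_*$ for large $n$, which is false. So alternative (ii) holds. The weak limit $w$ is a positive solution, and
$$
c_*=m_{\nu_1}\le I_{\nu_1}(w)\le c\le c_*.
$$
Thus $w$ is a ground state. ∎

## 6. Proof of Theorem 2

The first assertion follows from (a) and (b).

**(a)** By Theorem 1 we have $\nu\le\nu_1$, so $N=3$ and $m_\nu=c_*$. Let
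$$
\Sigma=\{w\in T_{\rm rad}:\|\nabla u\|_2=\|\nabla v\|_2\},\qquad c_\Sigma=\inf_\Sigma J.
$$
The set $\Sigma$ is invariant under dilations and under taking absolute values. By (4), $\delta\ge1/3$ on $\Sigma$.

We claim that $c_\Sigma>c_*$. Otherwise Lemma 4(i) gives a PS sequence in $\Sigma$ at level $c_*$. Alternative (i) of Lemma 5 is impossible, because $\delta\ge1/3$. Alternative (ii) gives a positive solution with energy at most $c_*=m_\nu$, that is, a positive ground state. This contradicts the hypothesis.

For $N=3$ we have $g(t)=(1-\frac34\sin^22t)^{-1/2}\le2$, with equality only at $t=\pi/4$. Also $R^{-1}=o(\omega_R)$. Apply (12) separately on $[\pi/8,3\pi/8]$ and on its complement. For large $R$ we obtain
$$
\max_{0\le t\le\pi/2}J(z_{R,t})<2c_*,\qquad J(z_{R,0})<c_\Sigma,\qquad J(z_{R,\pi/2})<c_\Sigma.
$$
Fix such an $R$. By (5), for small $\sigma$ the path $t\mapsto F_\sigma z_{R,t}$ in $T^+$ satisfies the same strict inequalities, and $\|\nabla u\|_2-\|\nabla v\|_2$ has opposite signs at its endpoints.

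Every path in $T_{\rm rad}$ joining these endpoints meets $\Sigma$. So the minimax level $c$ exceeds the values of $J$ at the endpoints, and
$$
c_*<c_\Sigma\le c<2c_*=m_\nu+c_*.
$$
Lemmas 4(ii) and 5 give a positive solution with energy $c$.

**(b), under the hypotheses of Theorem 1(c).** Theorem 1 provides a positive ground state $w_0$. Since $\theta>1$, by (11) there is $\delta_0\in(0,\delta(w_0))$ such that
$$
J\ge c_*(1+\delta_0/4)\quad\text{on }T\cap\{\delta=\delta_0\}.
$$
Choose $\eta\in(0,\delta_0)$ with $(1-\eta)^{-3/2}<1+\delta_0/4$, and take the path from Lemma 8. Then $J(w_0)=m_\nu\le c_*$, and $J(w_L)<c_*(1+\delta_0/4)$ by (7).

Every path from $w_0$ to $w_L$ meets $\{\delta=\delta_0\}$. Moreover $\max\phi_{w_0}=m_\nu$, so $J<m_\nu+c_*$ along the path from Lemma 8. Thus the minimax level $c$ exceeds the values at the endpoints, and
$$
m_\nu\le c_*<c<m_\nu+c_*\le2c_*.
$$
Lemmas 4(ii) and 5 give a positive solution with energy $c$.

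**(b), for $\gamma<2$.** Since $m_\nu=\inf_TJ_0<0$, Lemmas 4(i) and 5 give a positive ground state $w_0$. We have $J(w_0)>J_0(w_0)\ge m_\nu=\phi_{w_0}(1)$. Hence $1=s_0(w_0)<s(w_0)$.

On the path from Lemma 8 there is therefore a $t$ with $s(w_t)=1$. Thus
$$
c:=\inf_TJ\le J(w_t)<\phi_{w_0}(1)+c_*=m_\nu+c_*<c_*.
$$
By Lemmas 4(i) and 5, some minimizing sequence for $J$ converges in $H$ to a positive solution $w$. It satisfies $I(w)=c=J(w)>J_0(w)\ge m_\nu$. ∎

## 7. Proof of Theorem 3

For $N\ge5$ the bubble $U$, defined as in Section 4, lies in $L^2$. So $(\varepsilon^{-(N-2)/2}U(\cdot/\varepsilon),0)\in D$ for small $\varepsilon$, and $m_\nu\le c_*$ for $\nu<\nu^*$.

Suppose that there are ground states $w_n$ for couplings $\nu^{(n)}\to0$. By (7) and (8), along a subsequence $A(w_n)$ and $B(w_n)$ have a common limit $\ell>0$, and $\ell/N\le c_*$. Hence $\delta(w_n)\to0$. By (4) and symmetry we may assume that $\|v_n\|_q\to0$.

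Since $w_n$ minimizes $J$ on $D$ and $s(w_n)=1$, formula (6) gives
$$
0\ge\frac d{dt}\Big|_{t=1}J(u_n,tv_n)=-\lambda_{2,n}b^2.
$$
So $\lambda_{2,n}\ge0$.

Let $r=2N/(N+4)\in(1,2)$, and let $f_n$ be the right-hand side of the second equation in (1). Then $|\widehat v_n(\xi)|\le|\xi|^{-2}|\widehat f_n(\xi)|$. The Hardy–Littlewood–Sobolev and Hölder inequalities give
$$
b=\|v_n\|_2\le K\|f_n\|_r\le K\|v_n\|_q^{q-2}\|v_n\|_2+K\nu^{(n)}\|u_n\|_{(p-1)r}^\alpha\|v_n\|_{(p-1)r}^{\beta-1}.
$$
Because $2+4/N\le p<q$, we have $2\le(p-1)r<q$, so the last two norms are bounded. The right-hand side therefore tends to zero, which contradicts $b>0$. ∎
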